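\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Aut}{\mathit{Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Moments of normally distributed random matrices --\\ Cancellation-free evaluation of the connection coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
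\maketitle

\begin{abstract}
Let $X$ and $Y$ be real symmetric matrices and $U$ a real Gaussian matrix. The expected trace of $(XUYU^t)^n$ is a generating series for connection coefficients of the double coset algebra. These coefficients count one-face hypermaps with given vertex degrees on all surfaces. Morales and Vassilieva, and then Vassilieva, evaluated the expansion of this series in monomial symmetric functions. We evaluate the connection coefficients themselves, for all degree distributions, by a formula whose terms are all non negative. It extends the formula of Goupil and Schaeffer to non orientable surfaces. It also records the number of twisted edges, and so gives the moments along the whole interpolation between real and complex Gaussian matrices. As corollaries we obtain a short positive form of the monomial expansion and a non orientable version of the Walsh--Lehman formula. The length of our formula is optimal up to a factor $2$, and no formula of the same kind and length exists for a Jack parameter other than $1/2$, $1$ and $2$.
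\end{abstract}

\section{Introduction}

\subsection{Basic notations}
If the partition $\la\vdash n$ has $\ell(\la)$ parts, $n_i(\la)$ of which equal $i$, we set $\Aut_\la=\prod_i n_i(\la)!$ and $z_\la=\Aut_\la\prod_i\la_i$. The symbols $p_\la$ and $m_\la$ stand for the power sum and monomial symmetric functions. Applied to a matrix, they are evaluated at its spectrum. We write $[t^k]f$ for the coefficient of $t^k$ in $f$, which is $0$ when $k<0$. The falling and rising factorials are $(a)_k$ and $a^{(k)}$. Finally we put
\[
\omega_r=4^r\,r!^2 .
\]

\subsection{Polynomials attached to a partition}
Let $u,v,w$ be indeterminates. Throughout the paper $\zeta=u+v/2$ and $s=u-v/2$. For $k\geq1$ define
\begin{equation}\label{eq:phi}
\varphi_k=\frac1k\left(\frac{(\zeta+w)^k+(\zeta-w)^k}{2}-s^k\right),\qquad
\gamma_k=\frac{(\zeta+w)^{k-1}-s^{k-1}}{v+w},
\end{equation}
and for $\la\vdash n$ define
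\begin{equation}\label{eq:FG}
F_\la(u,v,w)=\prod_i\varphi_{\la_i},\qquad G_\la(u,v,w)=\sum_i\gamma_{\la_i}\prod_{j\neq i}\varphi_{\la_j}.
\end{equation}
These polynomials are homogeneous of degrees $n$ and $n-2$. Let $\T$ be the linear map $u^iv^j\mapsto i!\,t^j$. We attach to $\la$ the following polynomials in $t$:
\begin{equation}\label{eq:OAD}
O^\la=\T[w^0]F_\la,\qquad A^\la_r=\T[w^{2r}]G_\la,\qquad D^\la_r=\T[w^{2r-1}]G_\la+[w^{2r}]F_\la(0,t,w).
\end{equation}
A second family $\widetilde F_\la,\widetilde G_\la,\widetilde O^\la,\widetilde A^\la_r,\widetilde D^\la_r$ is defined by the same Equations \eqref{eq:FG} and \eqref{eq:OAD}, starting from the polynomials $\widetilde\varphi_k,\widetilde\gamma_k$ given by
\begin{equation}\label{eq:tilde}
\sum_{k\geq0}\widetilde\varphi_kx^k=\frac{1-sx}{\big((1-\zeta x)^2-w^2x^2\big)^{1/2}},\qquad
\sum_{k\geq0}\widetilde\gamma_kx^k=\frac{x^2(1-\zeta x+wx)}{\big((1-\zeta x)^2-w^2x^2\big)^{3/2}}.
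\end{equation}
All these polynomials have {\bf non negative coefficients} in $u,v,w$ or in $t$ (Lemma \ref{lem:pos}).

\subsection{Main results}
Let $X$ and $Y$ be real symmetric matrices of sizes $l$ and $m$. Let $U_1,U_2$ be independent $l\times m$ matrices with independent real standard normal entries. For $0\leq\tau\leq1$ put
\[
U=\sqrt{\tfrac{1+\tau}2}\,U_1+\mathrm{i}\sqrt{\tfrac{1-\tau}2}\,U_2,\qquad
P_n^\tau(X,Y)=\E\,p_n(XUYU^*).
\]
Thus $\E|U_{ij}|^2=1$ and $\E U_{ij}^2=\tau$. The cases $\tau=1$ and $\tau=0$ are the real and complex moments $P_n^{\mathbb R}$ and $P_n^{\mathbb C}$ of \cite{V2}. Wick's formula gives (Lemma \ref{lem:wick})
\begin{equation}\label{eq:wick}
P_n^\tau(X,Y)=\sum_{r\geq0}\tau^{2r}P_{n,r}(X,Y),\qquad
P_{n,r}(X,Y)=\sum_{\la,\mu\vdash n}L^n_{\la,\mu,r}\,p_\la(X)p_\mu(Y).
\end{equation}
Here $L^n_{\la,\mu,r}$ is the number of rooted {\bf unicellular locally orientable hypermaps} with white degrees $\la$, black degrees $\mu$ and $2r$ {\bf twisted edges}. Our main theorem evaluates these numbers.

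\begin{theorem}\label{thm:main}
For all $\la,\mu\vdash n$ and all $r\geq1$,
\begin{align}
L^n_{\la,\mu,0}&=\frac{n}{\Aut_\la\Aut_\mu}\,[t^{n+1}]\,O^\la O^\mu,\label{eq:main0}\\
L^n_{\la,\mu,r}&=\frac{n\,4^{r-1}(r-1)!^2}{\Aut_\la\Aut_\mu}\,[t^{n-2r}]\Big(D^\la_rA^\mu_{r-1}+2r\,t\,A^\la_rD^\mu_r\Big).\label{eq:main}
\end{align}
\end{theorem}

Equation \eqref{eq:main0} is the formula of Goupil and Schaeffer \cite{GS}, and the new statement is \eqref{eq:main}. Its right-hand side is a sum of at most $2g$ non zero products, all positive, where $g=n+1-\ell(\la)-\ell(\mu)$ is the Euler genus of the surface. As in the orientable formula, the factors are read off products of explicit polynomials indexed by the parts. In particular $L^n_{\la,\mu,r}$ can be computed in time polynomial in $n$.

The monomial expansion, which is the subject of \cite[Theorem 1.1]{V2}, has the same form.

\begin{theorem}\label{thm:mono}
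We have
\begin{multline*}
P_n^\tau(X,Y)=n\sum_{\la,\mu\vdash n}m_\la(X)m_\mu(Y)\bigg(\frac{(n-\ell(\la))!\,(n-\ell(\mu))!}{(n+1-\ell(\la)-\ell(\mu))!}\\
+\sum_{r\geq1}\tau^{2r}4^{r-1}(r-1)!^2\,[t^{n-2r}]\Big(\widetilde D^\la_r\widetilde A^\mu_{r-1}+2r\,t\,\widetilde A^\la_r\widetilde D^\mu_r\Big)\bigg),
\end{multline*}
where $1/k!=0$ for $k<0$.
\end{theorem}

Two specializations are worth stating separately. A rooted one-face map with $k$ edges is obtained by gluing in pairs the sides of a $2k$-gon with a marked oriented side. An edge of this map is twisted if its two sides are glued in the same direction along the boundary. The maps with no twisted edge are the orientable ones, counted by Walsh and Lehman \cite{WL}.

\begin{corollary}\label{cor:maps}
Let $\la\vdash 2k$ and $1\leq r<k$. The number of rooted one-face maps with vertex degrees $\la$ and exactly $r$ twisted edges is
\[
\frac{k\,2^r(r-1)!\,(k-r-1)!}{\Aut_\la}\;[u^{k-r-1}v^{k-r}w^{2r-1}]\,G_\la .
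\]
For $r=k$ the number is $2^kk!/z_\la$ if all the parts of $\la$ are even, and $0$ otherwise.
\end{corollary}

\begin{corollary}\label{cor:wishart}
Let $I_l$ and $I_m$ be identity matrices, $r\geq1$ and $N=n-2r\geq0$. Then
\[
P_{n,r}(I_l,I_m)=\frac{n\,4^r}{2r}\Big(\frac l2\Big)^{(r)}\Big(\frac m2\Big)^{(r)}\sum_{k=0}^N(-1)^k\,\frac{(l)_k(m)_k\,(l+2r)^{(N-k)}(m+2r)^{(N-k)}}{k!\,(N-k)!}\left(1+\frac{k(n-k)}{lm}\right).
\]
\end{corollary}

\subsection{Connection coefficients}
Let $B_n\subset S_{2n}$ be the hyperoctahedral group. Write $C_\la$ for the sum of the permutations of $S_n$ of cycle type $\la$, and $K_\la$ for the sum of the elements of the double coset of $B_n$ indexed by $\la$. The {\bf connection coefficients} of the class algebra and of the double coset algebra that concern us are
\[
c^n_{\la,\mu}=[C_{(n)}]C_\la C_\mu,\qquad b^n_{\la,\mu}=[K_{(n)}]K_\la K_\mu .
\]
It is known \cite{HSS,GJ1,GJ2} that
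\[
c^n_{\la,\mu}=L^n_{\la,\mu,0},\qquad b^n_{\la,\mu}=2^nn!\sum_{r\geq0}L^n_{\la,\mu,r}.
\]
Theorem \ref{thm:main} is therefore a cancellation-free formula for every $b^n_{\la,\mu}$.

Goulden and Jackson \cite{GJ2} placed both families in a single one. For $\al>0$, let $J_\nu$ be the Jack symmetric functions in their integral form and $j_\nu>0$ their squared norms. Define $a^n_{\la,\mu}(\al)$ by
\begin{equation}\label{eq:jack}
\sum_{\la,\mu\vdash n}a^n_{\la,\mu}(\al)\,p_\la(x)p_\mu(y)=n\al\sum_{\nu\vdash n}\frac{[p_n]J_\nu}{j_\nu}\,J_\nu(x)J_\nu(y).
\end{equation}
Then $a^n_{\la,\mu}(1)=c^n_{\la,\mu}$ and $a^n_{\la,\mu}(2)=b^n_{\la,\mu}/(2^nn!)$. By duality \cite{V3}, $a^n_{\la,\mu}(1/2)=(-1/2)^g\,a^n_{\la,\mu}(2)$, so Theorem \ref{thm:main} also covers the quaternionic value $\al=1/2$.

One may ask for a similar formula for all $\al$. A {\bf separated formula of length $M$} is an identity $a^n_{\la,\mu}(\al)=\sum_{i=1}^M\Phi_i(\la)\Psi_i(\mu)$ valid for all $\la,\mu\vdash n$, where $\Phi_i$ and $\Psi_i$ are arbitrary functions. Let $M_n(\al)$ be the least length of such a formula.

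\begin{theorem}\label{thm:rank}
We have $M_n(2)=\lfloor n^2/4\rfloor+1$, and Theorem \ref{thm:main} gives a separated formula of length $2\lfloor n^2/4\rfloor+1$. If $\al=a/b$ in lowest terms, then $M_n(\al)$ is of order $n^{a+b-1}$. If $\al$ is irrational, then $M_n(\al)$ is the number of partitions of $n$. Hence $M_n(\al)=O(n^2)$ only for $\al\in\{1/2,1,2\}$.
\end{theorem}

\subsection{Computation of connection coefficients}
In the orientable case, Goupil and Schaeffer \cite{GS} expressed $c^n_{\la,\mu}$ as a sum of positive terms, and Biane \cite{Bi} gave a short algebraic proof. The monomial expansion of $P_n^{\mathbb C}$ is due to Morales and Vassilieva \cite{MV1}.

For the double coset algebra, the explicit results we know of for general $\la$ and $\mu$ concern the monomial expansion. The bijection of Morales and Vassilieva \cite{MV2} and Vassilieva \cite{V2} gives each monomial coefficient as a sum over quadruples of two-dimensional arrays, with a weight that involves subtractions. Vassilieva \cite{V1} obtained a second formula from zonal polynomials. It is an alternating sum over pairs of tableaux of near-hook shape. Recovering $b^n_{\la,\mu}$ from either formula takes a further alternating change of basis. For ordinary one-face maps, Bernardi and Chapuy \cite{BC} counted those whose degrees are $1$ and $3$, and Bernardi \cite{B} counted colored ones.

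For general $\al$, Kanunnikov, Promyslov and Vassilieva \cite{KPV} expressed $a^n_{\la,\mu}(\al)$ through iterated commutators of differential operators. The work of Chapuy and Do{\l}\k{e}ga \cite{CD} implies that it is a polynomial in $\al-1$ with non negative coefficients. Their description is a weighted sum over maps and not a closed formula.

We do not use the bijection of \cite{V2}. Our starting point is the expectation of a ratio of two determinants. This is the standard device of the supersymmetry method. It was applied to the spectral density of real correlated Wishart matrices by Recher, Kieburg, Guhr and Zirnbauer \cite{RKGZ} and by Waltner, Wirtz and Guhr \cite{WWG}. The interpolation in $\tau$ is modelled on that of Pandey and Mehta \cite{PM}, and the coordinates $u\pm v/2$ come from Biane's proof. We evaluate the ratio by elementary means in Section \ref{sec:ratio}. The main new step, in Section \ref{sec:proof}, reduces the resulting five signed terms to two positive ones.

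Our results are limited to a single trace, that is, to one face. They do not evaluate the coefficients $b^\nu_{\la,\mu}$ for other partitions $\nu$, and they leave open the positivity conjectures of \cite{GJ2} (see \cite{Mo} for their present status). Theorem \ref{thm:rank} only excludes short formulas that are separated.

\section{Combinatorial formulation}

\subsection{Unicellular locally orientable hypermaps}
We use the encoding by pairings of \cite{GJ1,V2}. Label the sides of a $2n$-gon by $1,\widehat1,2,\widehat2,\dots,n,\widehat n$ in cyclic order. The white corners form the pairing $f_1=\{\{\widehat k,k+1\}\}$, with indices modulo $n$, and the black corners form the pairing $f_2=\{\{k,\widehat k\}\}$. A rooted unicellular hypermap is a third pairing $f_3$, which tells how the sides are glued, white corner to white corner. Its white degrees are the half sizes of the orbits of the group generated by $f_1$ and $f_3$. Its black degrees are defined in the same way with $f_2$ and $f_3$.

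\begin{definition}
A pair of $f_3$ is a {\bf twisted edge} if both of its elements carry a hat, or neither does. The two kinds are equally numerous. We let $L^n_{\la,\mu,r}$ be the number of pairings $f_3$ with white degrees $\la$, black degrees $\mu$ and $2r$ twisted edges.
\end{definition}

The law of $U$ is invariant under multiplication on either side by real orthogonal matrices. From now on we may therefore take $X=\mathrm{diag}(x_1,\dots,x_l)$ and $Y=\mathrm{diag}(y_1,\dots,y_m)$.

\begin{lemma}\label{lem:wick}
Equation \eqref{eq:wick} holds.
\end{lemma}

\begin{proof}
The trace of $(XUYU^*)^n$ is the sum over all indices of $\prod_{k=1}^nx_{i_k}U_{i_kj_k}y_{j_k}\overline U_{i_{k+1}j_k}$. Label the factors $U_{i_kj_k}$ and $\overline U_{i_{k+1}j_k}$ by $k$ and $\widehat k$. Factors paired by $f_1$ share their row index, and factors paired by $f_2$ share their column index. In Wick's formula, a pairing $f_3$ with $2r$ twisted edges contributes $\tau^{2r}$ if paired factors have the same row and the same column, and $0$ otherwise. So the row index is constant on each white orbit and the column index on each black orbit. Summing over these indices gives $p_\la(X)p_\mu(Y)$.
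\end{proof}

\begin{example}
Take $\la=\mu=(3,3)$. We have $\varphi_3=u^2v+v^3/12+(u+v/2)w^2$ and $\gamma_3=2u+w$. Hence
\[
A_0=24t+\tfrac13t^3,\qquad A_1=8+2t,\qquad D_1=4t+\tfrac16t^3+\tfrac1{12}t^4,\qquad D_2=2+t+\tfrac14t^2,
\]
and $A_2=D_3=0$. Theorem \ref{thm:main} gives $L^6_{\la,\mu,1}=\frac64\big(\frac{16}3+\frac83\big)=12$ and $L^6_{\la,\mu,2}=6\cdot4=24$. The other values of $r$ give $0$.
\end{example}

\subsection{Four generating series}
Let $q$ be an indeterminate and put
\[
\Delta_i=(1-\zeta x_i)^2-qx_i^2,\qquad \kappa_i=\frac{1-sx_i}{\Delta_i^{1/2}},\qquad
a_i=\frac{x_i^2(1-\zeta x_i)}{(1-sx_i)\Delta_i},\qquad b_i=\frac{x_i^3}{(1-sx_i)\Delta_i}.
\]
We consider the following formal power series in $x$:
\[
\cK=\prod_i\kappa_i,\qquad \cA=\cK\sum_ia_i,\qquad \cB=\cK\sum_ib_i,\qquad \cH=\cK\sum_{i\neq j}(a_ia_j-qb_ib_j).
\]
Fix $n\geq1$. We write $\cK_r,\cA_r,\cB_r,\cH_r$ for the coefficients of $q^r$ in their components of degree $n$ in $x$. These are homogeneous polynomials in $u,v$ of respective degrees
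\[
n-2r,\qquad n-2r-2,\qquad n-2r-3,\qquad n-2r-4 .
\]
They vanish when this degree, or $r$, is negative. {\bf A prime always means that $x$ is replaced by $y$.}

\begin{lemma}\label{lem:bases}
For $q=w^2$, and with the sums running over all partitions,
\[
\cK=\sum_\la\frac{F_\la}{\Aut_\la}\,p_\la(x)=\sum_\la\widetilde F_\la\,m_\la(x),\qquad
\cA+w\cB=\sum_\la\frac{G_\la}{\Aut_\la}\,p_\la(x)=\sum_\la\widetilde G_\la\,m_\la(x).
\]
\end{lemma}

\begin{proof}
Since $\Delta_i=(1-(\zeta+w)x_i)(1-(\zeta-w)x_i)$, we have
\begin{equation}\label{eq:local}
\log\kappa_i=\sum_{k\geq1}\varphi_kx_i^k,\qquad a_i+wb_i=\frac{x_i^2}{(1-sx_i)(1-(\zeta+w)x_i)}=\sum_{k\geq1}\gamma_kx_i^k .
\end{equation}
Thus $\cK$ and $\cA+w\cB$ are the coefficients of $\epsilon^0$ and $\epsilon^1$ in $\exp\sum_k(\varphi_k+\epsilon\gamma_k)p_k(x)$. This gives the power sum expansions. The two series in \eqref{eq:tilde}, at $x=x_i$, are $\kappa_i$ and $\kappa_i(a_i+wb_i)$. As $\widetilde\varphi_0=1$ and $\widetilde\gamma_0=0$, the monomial expansions follow.
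\end{proof}

\begin{lemma}\label{lem:pos}
The polynomials $\varphi_k,\gamma_k,\widetilde\varphi_k,\widetilde\gamma_k$ have non negative coefficients in $u,v,w$. Moreover $[w^{2r}]F_\la$ and $[w^{2r-1}]G_\la$ are divisible by $v^{\ell(\la)-r}$, and $[w^{2r}]G_\la$ is divisible by $v^{\ell(\la)-r-1}$, whenever these exponents are positive.
\end{lemma}

\begin{proof}
The first claim for $\varphi_k$ and $\gamma_k$ can be read on the expansions
\begin{align*}
k\varphi_k&=2\sum_{j\text{ odd}}\binom kju^{k-j}\Big(\frac v2\Big)^j+\sum_{j\geq1}\binom k{2j}\zeta^{k-2j}w^{2j},\\
\sum_k\gamma_kx^k&=\frac{x^2}{(1-ux)^2-v^2x^2/4}\;\sum_{j\geq0}\Big(\frac{wx}{1-\zeta x}\Big)^j .
\end{align*}
By \eqref{eq:local}, the two series in \eqref{eq:tilde} are $\exp(\sum\varphi_kx^k)$ and its product with $\sum\gamma_kx^k$. So their coefficients are non negative too. Now give $u,v,w$ the weights $0,1,1/2$. Every monomial of $\varphi_k$ has weight at least $1$. Hence the monomials of $F_\la$ and $G_\la$ have weights at least $\ell(\la)$ and $\ell(\la)-1$, which proves the second claim.
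\end{proof}

Consequently $D^\la_r$ has valuation at least $\ell(\la)-r$, and $A^\la_r$ has valuation at least $\ell(\la)-r-1$. Each of the two coefficients in \eqref{eq:main} thus has at most $g$ non zero terms, as announced.

\begin{lemma}\label{lem:rel}
For $r\geq0$,
\[
\cB_{r-1}=\partial_u\cK_r-v\cA_r,\qquad \cA_{r-1}=2r\cK_r-v\cB_{r-1},\qquad \cH_{r-1}=2r\cA_r-\partial_u\cB_{r-1}.
\]
\end{lemma}

\begin{proof}
We have $\partial_u=\partial_\zeta+\partial_s$ and $v=\zeta-s$. Moreover $\kappa_ia_i=x_i^2(1-\zeta x_i)\Delta_i^{-3/2}$ and $\kappa_ib_i=x_i^3\Delta_i^{-3/2}$. Differentiating gives
\[
\partial_u\kappa_i=\kappa_i(va_i+qb_i),\qquad 2\partial_q\kappa_i=\kappa_i(a_i+vb_i),\qquad 2\partial_q(\kappa_ia_i)=\partial_u(\kappa_ib_i).
\]
By the product rule, $\partial_u\cK=v\cA+q\cB$ and $2\partial_q\cK=\cA+v\cB$. Likewise
\[
2\partial_q\cA-\partial_u\cB=\cK\sum_{i\neq j}\big(a_i(a_j+vb_j)-b_i(va_j+qb_j)\big)=\cH .
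\]
It remains to extract the coefficients of the powers of $q$.
\end{proof}

\subsection{Reformulation of the main theorem}
Let $\theta$ be a parameter. On polynomials in $\zeta,s$, or equivalently in $u,v$, we define a bilinear form by declaring distinct monomials $\zeta^as^c$ orthogonal and setting
\[
\langle\zeta^as^c,\zeta^as^c\rangle_\theta=a!\,c!\,(-\theta)^c .
\]
It is extended linearly over the variables $x$ and $y$. For $r\geq1$ put $\cD_r=\T\cB_{r-1}+\cK_r(0,t)$, where $\cK_r(0,t)$ is the value of $\cK_r$ at $u=0$, $v=t$. The next two sections prove the following statement, which does not refer to any basis.

\begin{theorem}\label{thm:ref}
We have $P_{n,0}=n\,[t^{n+1}](\T\cK_0)(\T\cK_0')$, and for $r\geq1$,
\begin{align}
P_{n,r}&=n\,\omega_{r-1}\,[t^{n-2r}]\Big(\cD_r\,(\T\cA'_{r-1})+2r\,t\,(\T\cA_r)\,\cD'_r\Big)\label{eq:ref1}\\
&=n\,\omega_{r-1}\Big(2r\langle\cK_r,\cK'_r\rangle_1-2r\langle\cA_r,\cA'_r\rangle_1-\langle\cB_{r-1},\cB'_{r-1}\rangle_1\Big).\label{eq:ref2}
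\end{align}
\end{theorem}

\begin{proof}[Derivation of Theorems \ref{thm:main} and \ref{thm:mono}]
By Lemma \ref{lem:bases}, the coefficients of $p_\la(x)$ in $\T\cK_0$, $\T\cA_r$ and $\cD_r$ are $O^\la$, $A^\la_r$ and $D^\la_r$, each divided by $\Aut_\la$. For $l,m\geq n$ the products $p_\la(x)p_\mu(y)$ are linearly independent. Theorem \ref{thm:main} follows by comparison with \eqref{eq:wick}.

The monomial expansions of Lemma \ref{lem:bases} give Theorem \ref{thm:mono} in the same way, once its first term is identified. We have $[w^0]\widetilde F_\la=v^{\ell(\la)}\zeta^{n-\ell(\la)}$, and $\T\zeta^k\equiv k!\,e^{t/2}$ modulo $t^{k+1}$. Since $g\leq n-\ell(\la)$ and $g\leq n-\ell(\mu)$, we get
\[
[t^{n+1}]\widetilde O^\la\widetilde O^\mu=(n-\ell(\la))!\,(n-\ell(\mu))!\,[t^g]e^t.\qedhere
\]
\end{proof}

\section{Evaluation of a ratio of determinants}\label{sec:ratio}
Put $W=XUYU^*$ and
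\[
R(\theta)=\E\,\frac{\det(1-\theta W)}{\det(1-W)} .
\]
This is a formal power series in $x$ and $y$, and the expectation is taken coefficient by coefficient. Let $R_{n,r}(\theta)$ be the coefficient of $\tau^{2r}$ in its component of degree $n$ in $x$ and in $y$. The derivative of the ratio at $\theta=1$ is $-\sum_{k\geq1}p_k(W)$. Therefore
\begin{equation}\label{eq:PR}
P_{n,r}=-\partial_\theta R_{n,r}(1).
\end{equation}

\begin{proposition}\label{prop:ratio}
We have $R_{n,0}=\langle\cK_0,\cK_0'\rangle_\theta-\theta\langle\cA_0,\cA_0'\rangle_\theta$. For $r\geq1$ and $\rho=2r$,
\begin{align*}
\frac{R_{n,r}}{\omega_{r-1}}={}&\rho^2\langle\cK_r,\cK'_r\rangle_\theta-\rho^2\theta\langle\cA_r,\cA'_r\rangle_\theta-\theta\langle\cA_{r-1},\cA'_{r-1}\rangle_\theta\\
&-2\rho\,\theta\langle\cB_{r-1},\cB'_{r-1}\rangle_\theta+\theta^2\langle\cH_{r-1},\cH'_{r-1}\rangle_\theta .
\end{align*}
\end{proposition}

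\begin{proof}
\emph{Step 1: the two determinants.}
Let $\xi_i/\sqrt{x_i}$ and $\xi'_j/\sqrt{y_j}$ be standard complex normal variables, independent of each other and of $U$. We treat $\sqrt{x_i}$ and $\sqrt{y_j}$ as real formal variables. Every series below then has coefficients that are polynomials in the normal variables, so no question of convergence arises. Put
\[
\Lambda=\sum_{i,j}\big(U_{ij}\overline\xi_i\xi'_j+\overline U_{ij}\xi_i\overline{\xi'_j}\big).
\]
Integrating over $\xi'$ and then over $\xi$ gives
\[
\E_{\xi,\xi'}\,e^\Lambda=\E_\xi\exp(\xi^*UYU^*\xi)=\det(1-W)^{-1}.
\]
For sets $I,J$ of rows and columns, write $x_I=\prod_{i\in I}x_i$, $y_J=\prod_{j\in J}y_j$, and let $U_{IJ}$ be the corresponding submatrix. By the Cauchy--Binet formula,
\[
\det(1-\theta W)=\sum_{|I|=|J|}(-\theta)^{|I|}x_Iy_J\,|\det U_{IJ}|^2 .
\]

\emph{Step 2: integration over $U$.}
The form $\Lambda$ is real and linear in the Gaussian matrix $U$. So for every polynomial $f$ in $U$ and $\overline U$,
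\[
\E_U\big(e^\Lambda f(U)\big)=e^\Xi\,\E_Uf(U+S),
\]
where
\[
S_{ij}=\E_U(U_{ij}\Lambda)=\xi_i\overline{\xi'_j}+\tau\overline\xi_i\xi'_j,\qquad
\Xi=\tfrac12\E_U\Lambda^2=VV'+\tfrac\tau2\big(Q\overline{Q'}+\overline QQ'\big),
\]
with $V=\sum_i|\xi_i|^2$, $Q=\sum_i\xi_i^2$, and $V',Q'$ defined in the same way from $\xi'$.

Each monomial in a minor of $U$ is a product of distinct entries. Hence distinct minors are orthogonal in $L^2$, and a minor of order $c$ has squared norm $c!$, whatever the value of $\tau$. Expanding $\det(U+S)_{IJ}$ into products of complementary minors, we find
\[
\E_U|\det(U+S)_{IJ}|^2=\sum_{\substack{I_0\subset I,\ J_0\subset J\\ |I_0|=|J_0|}}(|I|-|I_0|)!\,|\det S_{I_0J_0}|^2 .
\]
The matrix $S$ has rank at most $2$, so only the terms with $|I_0|\leq2$ remain. We sum over $I\setminus I_0$ and $J\setminus J_0$, and rename $I_0,J_0$ as $I,J$. This gives
\begin{equation}\label{eq:step2}
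R(\theta)=\sum_{k=0}^2(-\theta)^k\sum_{|I|=|J|=k}x_Iy_J\;\E\big(e^\Xi|\det S_{IJ}|^2\big)\,\Big\langle\prod_{i\notin I}(1-sx_i),\prod_{j\notin J}(1-sy_j)\Big\rangle_\theta .
\end{equation}
The minors of order $1$ satisfy
\[
|S_{ij}|^2=(1+\tau^2)|\xi_i|^2|\xi'_j|^2+\tau\big(\xi_i^2\,\overline{\xi'_j}^{\,2}+\overline\xi_i^{\,2}\,{\xi'_j}^2\big).
\]
For $I=\{i_1,i_2\}$ and $|J|=2$, we have $|\det S_{IJ}|^2=\tau^2\delta_I(\xi)\delta_J(\xi')$, where
\[
\delta_I(\xi)=2|\xi_{i_1}|^2|\xi_{i_2}|^2-\xi_{i_1}^2\overline\xi_{i_2}^{\,2}-\overline\xi_{i_1}^{\,2}\xi_{i_2}^2 .
\]

\emph{Step 3: separation of $\xi$ and $\xi'$.}
Introduce two more indeterminates $\eta_+,\eta_-$ and put $q=\eta_+\eta_-$. Extend the bilinear form by
\[
\langle\!\langle f\,\eta_+^d\eta_-^e,\ h\,\eta_+^e\eta_-^d\rangle\!\rangle=d!\,e!\,(2\tau)^{d+e}\,\langle f,h\rangle_\theta,
\]
where $f,h$ are polynomials in $\zeta,s$. All other pairs of monomials in $\eta_\pm$ are orthogonal. Let
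\[
E_i=\exp\big(\zeta|\xi_i|^2+\tfrac12\eta_+\xi_i^2+\tfrac12\eta_-\overline\xi_i^{\,2}\big),
\]
and define $E'_j$ in the same way from $\xi'_j$. Expanding the exponentials shows that
\begin{equation}\label{eq:sep}
e^\Xi=\Big\langle\!\!\Big\langle\prod_iE_i,\ \prod_jE'_j\Big\rangle\!\!\Big\rangle .
\end{equation}
By rotation invariance of $\xi_i$, the expectation of $E_i$ depends on $\eta_\pm$ only through $q$. For $\eta_+=\eta_-=w$ it splits into two real Gaussian integrals, with values $(1-(\zeta\pm w)x_i)^{-1/2}$. Hence $\E E_i=\Delta_i^{-1/2}$. Differentiating in $\zeta$, $\eta_+$ and $\eta_-$, we obtain
\[
(1-sx_i)\,\E E_i=\kappa_i,\qquad x_i\,\E\big(|\xi_i|^2E_i\big)=\kappa_ia_i,
\]
\[
x_i\,\E\big(\xi_i^2E_i\big)=\eta_-\kappa_ib_i,\qquad x_i\,\E\big(\overline\xi_i^{\,2}E_i\big)=\eta_+\kappa_ib_i .
\]
We insert \eqref{eq:sep} into \eqref{eq:step2} and use the independence of the $\xi_i$ and $\xi'_j$. The result is
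\begin{multline*}
R(\theta)=\langle\!\langle\cK,\cK'\rangle\!\rangle-\theta(1+\tau^2)\langle\!\langle\cA,\cA'\rangle\!\rangle\\
-\theta\tau\big(\langle\!\langle\eta_-\cB,\eta_+\cB'\rangle\!\rangle+\langle\!\langle\eta_+\cB,\eta_-\cB'\rangle\!\rangle\big)+\theta^2\tau^2\langle\!\langle\cH,\cH'\rangle\!\rangle .
\end{multline*}
Finally, we have
\[
\langle\!\langle q^r,q^r\rangle\!\rangle=\omega_r\tau^{2r},\qquad
\langle\!\langle\eta_\mp q^{r-1},\eta_\pm q^{r-1}\rangle\!\rangle=2r\,\omega_{r-1}\tau^{2r-1},\qquad \omega_r=(2r)^2\omega_{r-1}.
\]
Extracting the coefficient of $\tau^{2r}$ ends the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We now compute the derivative \eqref{eq:PR}. In this section a dot denotes the derivative with respect to $t$.

\subsection{Reduction to one variable}

\begin{lemma}\label{lem:T}
Let $f,h$ be homogeneous of degree $d$ in $u,v$. Let $\Phi,\Psi$ be polynomials in $t$ congruent to $\T f,\T h$ modulo $t^{d+1}$. Then $\langle f,h\rangle_1=[t^d]\Phi\Psi$, and for every integer $j$,
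\[
\partial_\theta\big(\theta^j\langle f,h\rangle_\theta\big)\Big|_{\theta=1}=\Big(j+\frac d2\Big)[t^d]\Phi\Psi-\frac14[t^{d-1}]\Phi\Psi-[t^{d-1}]\dot\Phi\dot\Psi .
\]
For $d<0$, where $f=h=0$, both identities hold with arbitrary $\Phi$ and $\Psi$.
\end{lemma}

\begin{proof}
The case $d<0$ is clear. For $d\geq0$, the right-hand sides depend on $\Phi$ and $\Psi$ only modulo $t^{d+1}$. So we may take $\Phi=\T f$ and $\Psi=\T h$. Since $au+bv=(\frac a2+b)\zeta+(\frac a2-b)s$, we have
\[
\langle e^{au+bv},e^{cu+ev}\rangle_\theta=\exp\Big(\big(\tfrac a2+b\big)\big(\tfrac c2+e\big)-\theta\big(\tfrac a2-b\big)\big(\tfrac c2-e\big)\Big).
\]
At $\theta=1$ this equals $Z=\exp(ae+bc)$, and its derivative in $\theta$ equals
\[
\big(\tfrac12(ae+bc)-\tfrac14ac-be\big)Z .
\]
Take $f=u^{i_1}v^{k_1}$ and $h=u^{i_2}v^{k_2}$, and extract $i_1!\,k_1!\,i_2!\,k_2!$ times the coefficient of $a^{i_1}b^{k_1}c^{i_2}e^{k_2}$. The non zero results are as follows.
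\begin{itemize}
\item The series $Z$ gives $i_1!\,i_2!$ when $k_1+k_2=d$, and $(ae+bc)Z$ gives $d$ times as much.
\item The series $acZ$ gives $i_1!\,i_2!$ when $k_1+k_2=d-1$.
\item The series $beZ$ gives $k_1k_2\,i_1!\,i_2!$ when $k_1+k_2=d+1$.
\end{itemize}
These three quantities are $[t^d]\Phi\Psi$, $[t^{d-1}]\Phi\Psi$ and $[t^{d-1}]\dot\Phi\dot\Psi$. The lemma follows by bilinearity.
\end{proof}

We also need two rules that follow from the definition of $\T$:
\begin{equation}\label{eq:rules}
\T(vf)=t\,\T f,\qquad \T(\partial_uf)=\T f-f(0,t).
\end{equation}
If $f$ is homogeneous of degree $d$, then $f(0,t)$ is a multiple of $t^d$.

\subsection{The non orientable terms}
Fix $r\geq1$, and put $\rho=2r$ and $N=n-\rho$. If $N<0$, every term in Proposition \ref{prop:ratio} and in Equations \eqref{eq:ref1} and \eqref{eq:ref2} vanishes. So assume $N\geq0$. Set $A=\T\cA_r$, $D=\cD_r$, and
\begin{equation}\label{eq:KCH}
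K=D+tA,\qquad C=(\rho-t)D+\rho tA,\qquad H=\rho A-D .
\end{equation}
Note that $C=\rho K-tD$. Lemma \ref{lem:rel} and the rules \eqref{eq:rules} give $\T\cK_r=K$ and
\[
\T\cB_{r-1}\equiv D\pmod{t^N},\qquad \T\cA_{r-1}\equiv C\pmod{t^{N+1}},\qquad \T\cH_{r-1}\equiv H\pmod{t^{N-1}}.
\]
The degrees of $\cB_{r-1}$, $\cA_{r-1}$ and $\cH_{r-1}$ are $N-1$, $N$ and $N-2$. These congruences are therefore exactly the ones required in Lemma \ref{lem:T}. Put
\begin{equation}\label{eq:Omega}
\Omega=(\rho-t)DD'+\rho t\,(AD'+DA').
\end{equation}

\begin{lemma}\label{lem:key}
Let $A,D,A',D'$ be any polynomials in $t$. Define $K,C,H$ and $K',C',H'$ by \eqref{eq:KCH}, and $\Omega$ by \eqref{eq:Omega}. Then
\begin{align}
\rho^2KK'-\rho^2t^2AA'-CC'-2\rho tDD'+t^2HH'&=0,\label{eq:id1}\\
CC'+\rho tDD'-t^2HH'&=\rho\,\Omega,\label{eq:id2}\\
\rho^2\dot K\dot K'-\rho^2t^2\dot A\dot A'-\dot C\dot C'-2\rho t\dot D\dot D'+t^2\dot H\dot H'&=\dot\Omega .\label{eq:id3}
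\end{align}
\end{lemma}

\begin{proof}
Using $C=\rho K-tD$, we find
\begin{align*}
\rho^2KK'-CC'&=2\rho tDD'+\rho t^2(AD'+DA')-t^2DD',\\
HH'-\rho^2AA'&=DD'-\rho(AD'+DA').
\end{align*}
Adding $t^2$ times the second line to the first proves \eqref{eq:id1}. By \eqref{eq:id1}, the left-hand side of \eqref{eq:id2} equals $\rho(\rho KK'-\rho t^2AA'-tDD')$. Substituting $K=D+tA$ shows that this is $\rho\,\Omega$.

For \eqref{eq:id3}, write
\[
\dot K=(\dot D+t\dot A)+A,\qquad \dot C=\big((\rho-t)\dot D+\rho t\dot A\big)+H,\qquad \dot H=\rho\dot A-\dot D .
\]
The two bracketed expressions and $\dot H$ are the polynomials that \eqref{eq:KCH} attaches to the pair $(\dot A,\dot D)$. So \eqref{eq:id1}, applied to $(\dot A,\dot D,\dot A',\dot D')$, cancels all the terms that carry a dot on both factors. The terms with a dot on the unprimed factor only add up to
\[
\rho^2(\dot D+t\dot A)A'-\big((\rho-t)\dot D+\rho t\dot A\big)H'=(\rho-t)\dot DD'+\rho t(\dot AD'+\dot DA').
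\]
Those with a dot on the primed factor only give the symmetric expression. Those with no dot give $\rho^2AA'-HH'=\rho(AD'+DA')-DD'$. The total is $\dot\Omega$.
\end{proof}

We apply Lemma \ref{lem:T} to the five terms of Proposition \ref{prop:ratio}, with the following data.
\[
\begin{array}{c|ccccc}
\text{term}&\cK_r&\cA_r&\cA_{r-1}&\cB_{r-1}&\cH_{r-1}\\\hline
\text{coefficient}&\rho^2&-\rho^2&-1&-2\rho&1\\
\Phi&K&A&C&D&H\\
(j,d)&(0,N)&(1,N-2)&(1,N)&(1,N-1)&(2,N-2)\\
j+d/2-N/2&0&0&1&1/2&1
\end{array}
\]
Write $j+d/2$ as $N/2$ plus the entry in the last row. The contributions of $N/2$ and of $-\frac14$ are multiples of the coefficients of $t^N$ and $t^{N-1}$ in the left-hand side of \eqref{eq:id1}, so they vanish. The last row contributes $-[t^N]$ of the left-hand side of \eqref{eq:id2}. The dotted terms contribute $-[t^{N-1}]$ of the left-hand side of \eqref{eq:id3}. By \eqref{eq:PR},
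\[
\frac{P_{n,r}}{\omega_{r-1}}=\rho\,[t^N]\Omega+[t^{N-1}]\dot\Omega=(\rho+N)[t^N]\Omega=n\,[t^N]\Omega .
\]
Now $\Omega=DC'+\rho tAD'$ and $C'\equiv\T\cA'_{r-1}$ modulo $t^{N+1}$. This proves \eqref{eq:ref1}. We also have $\Omega=\rho KK'-\rho t^2AA'-tDD'$, which gives \eqref{eq:ref2} by the first identity of Lemma \ref{lem:T}.

\subsection{The orientable term}
At $v=q=0$ we have $\cK=1$. Since $n\geq1$, the polynomial $\cK_0$ is divisible by $v$, and we may write $\T\cK_0=t\,\Gamma$. Lemma \ref{lem:rel} gives $\partial_u\cK_0=v\cA_0$. By \eqref{eq:rules}, $\T\cA_0\equiv\Gamma$ modulo $t^{n-1}$.

Apply Lemma \ref{lem:T} to the two terms of $R_{n,0}$, for which $(j,d)=(0,n)$ and $(1,n-2)$. In both cases $j+d/2=n/2$, so the undotted contributions cancel. We are left with
\[
P_{n,0}=[t^{n-1}]\Big((\Gamma+t\dot\Gamma)(\Gamma'+t\dot\Gamma')-t^2\dot\Gamma\dot\Gamma'\Big)=[t^{n-1}]\frac{d}{dt}\big(t\,\Gamma\Gamma'\big)=n\,[t^{n+1}](\T\cK_0)(\T\cK'_0).
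\]
This completes the proof of Theorem \ref{thm:ref}, and hence of Theorems \ref{thm:main} and \ref{thm:mono}. \qed

\section{Additional results}

\subsection{One-face maps with given degrees}

\begin{proof}[Proof of Corollary \ref{cor:maps}]
Put a black vertex in the middle of each side of the $2k$-gon. One-face maps with $k$ edges become hypermaps with $n=2k$ and $\mu=(2^k)$. Each twisted edge of the map gives two twisted edges of the hypermap, so the number we want is $L^{2k}_{\la,\mu,r}$.

We have $\varphi_2=uv+w^2/2$ and $\gamma_2=1$. Thus $F_\mu=(uv+w^2/2)^k$ and $G_\mu=k(uv+w^2/2)^{k-1}$, and
\[
A^\mu_{r-1}=\frac{k!}{2^{r-1}(r-1)!}\,t^{k-r}\qquad(1\leq r\leq k).
\]
The second term of \eqref{eq:main} contributes nothing. Indeed $D^\mu_r=0$ for $r<k$, while for $r=k$ we extract the constant term of a multiple of $t$. Since $\Aut_\mu=k!$, we obtain
\[
L^{2k}_{\la,\mu,r}=\frac{k\,2^r(r-1)!}{\Aut_\la}\,[t^{k-r}]D^\la_r .
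\]
The summand $[w^{2r}]F_\la(0,t,w)$ of $D^\la_r$ is a multiple of $t^{2k-2r}$, so it plays no role for $r<k$. This gives the first formula. For $r=k$ we have $D^\la_k=[w^{2k}]F_\la$. This equals $\prod_i\la_i^{-1}$ if all the parts are even, and $0$ otherwise.
\end{proof}

\begin{example}
For cubic maps with $6$ edges, $\la=(3^4)$ and $G_\la=4(2u+w)\varphi_3^3$. Corollary \ref{cor:maps} gives $12$, $12$, $32$ and $72$ maps for $r=1,2,3,4$, and none for larger $r$. So there are $128$ rooted cubic one-face maps on the surface with three crosscaps.
\end{example}

\subsection{The projective plane}
In Euler genus $1$, all the coefficient extractions can be carried out. Let $e_r(\la-1)$ be the elementary symmetric function of degree $r$ of the numbers $\la_i-1$.

\begin{theorem}
Let $\la,\mu\vdash n$ have $\ell_1$ and $\ell_2$ parts, with $\ell_1+\ell_2=n$. Put
\[
\pi_r=r!^2(\ell_1-r)!\,(\ell_2-r)!\,e_r(\la-1)\,e_r(\mu-1)
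\]
for $r\leq\min(\ell_1,\ell_2)$, and $\pi_r=0$ for larger $r$. Then for $r\geq1$,
\[
L^n_{\la,\mu,r}=\frac{n}{\Aut_\la\Aut_\mu}\cdot\frac{\pi_r-\pi_{r+1}}{2r}.
\]
\end{theorem}

\begin{proof}
We extract the coefficient of $p_\la(x)p_\mu(y)$ in \eqref{eq:ref2}. By Lemma \ref{lem:T}, the form $\langle\,,\rangle_1$ pairs $u^iv^j$ only with $u^jv^i$, with value $i!\,j!$. By the divisibility statements of Lemma \ref{lem:pos}, the third term of \eqref{eq:ref2} vanishes. In the other two terms, only the least power of $v$ allowed by that lemma contributes.

The terms of weight $1$ in $\varphi_k$ are $u^{k-1}v+\frac{k-1}2u^{k-2}w^2$. So the relevant term of $[w^{2r}]F_\la$ is
\[
2^{-r}e_r(\la-1)\,u^{\ell_2-r}v^{\ell_1-r}.
\]
The relation $\cA_r=2(r+1)\cK_{r+1}-v\cB_r$ shows that the relevant term of $[w^{2r}]G_\la$ is
\[
2^{-r}(r+1)\,e_{r+1}(\la-1)\,u^{\ell_2-r-1}v^{\ell_1-r-1}.
\]
The same holds for $\mu$, with $\ell_1$ and $\ell_2$ exchanged. As $2r\,\omega_{r-1}4^{-r}=r!^2/(2r)$, the result follows.
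\end{proof}

\subsection{Identity matrices}

\begin{proof}[Proof of Corollary \ref{cor:wishart}]
Set $x_1=\dots=x_l=x$ and $c=(l/2)^{(r)}/r!$. Then
\begin{align*}
[q^r]\cK&=c\,x^{2r}(1-sx)^l(1-\zeta x)^{-l-2r},\\
[q^r]\cA&=(l+2r)\,c\,x^{2r+2}(1-sx)^{l-1}(1-\zeta x)^{-l-2r-1},\\
[q^{r-1}]\cB&=2r\,c\,x^{2r+1}(1-sx)^{l-1}(1-\zeta x)^{-l-2r}.
\end{align*}
Hence $\cA_r=-\frac1l\partial_\zeta\partial_s\cK_r$ and $\cB_{r-1}=-\frac{2r}l\partial_s\cK_r$. At $x=1$,
\[
\cK_r=c\sum_{k=0}^N(-1)^k\binom lk\frac{(l+2r)^{(N-k)}}{(N-k)!}\,\zeta^{N-k}s^k .
\]
The primed polynomials are given by the same formulas with $m$ in place of $l$. Let $\sigma_k$ be the contribution of the monomial $\zeta^{N-k}s^k$ to $\langle\cK_r,\cK'_r\rangle_1$. Its contributions to $\langle\cA_r,\cA'_r\rangle_1$ and $\langle\cB_{r-1},\cB'_{r-1}\rangle_1$ are $-k(N-k)\sigma_k/(lm)$ and $-4r^2k\,\sigma_k/(lm)$. Equation \eqref{eq:ref2} becomes
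\[
P_{n,r}(I_l,I_m)=2rn\,\omega_{r-1}\sum_{k=0}^N\sigma_k\Big(1+\frac{k(n-k)}{lm}\Big),
\]
which is the stated formula.
\end{proof}

\section{Annex: the length of separated formulas}
We prove Theorem \ref{thm:rank}. The vanishing argument is the one that restricts the zonal expansion to near hooks in \cite{V1}.

The number $M_n(\al)$ is the rank of the matrix $\big(a^n_{\la,\mu}(\al)\big)_{\la,\mu\vdash n}$. The $J_\nu$ with $\nu\vdash n$ form a basis of the symmetric functions of degree $n$. By \eqref{eq:jack}, this rank is the number of $\nu\vdash n$ such that $[p_n]J_\nu\neq0$.

The specialization $p_k\mapsto z$ for all $k$ sends $J_\nu$ to $\prod_{(i,j)\in\nu}\big(z+\al(j-1)-(i-1)\big)$; see \cite[VI.(10.25)]{Mac}. Taking the coefficient of $z$ gives
\[
[p_n]J_\nu=\prod_{(i,j)\in\nu,\ (i,j)\neq(1,1)}\big(\al(j-1)-(i-1)\big).
\]
If $\al$ is irrational, this product never vanishes. If $\al=a/b$ in lowest terms, it vanishes exactly when $\nu$ contains the cell $(a+1,b+1)$.

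A partition of $n$ avoiding this cell is determined by the lengths of its rows $2,\dots,a$ and of its first $b$ columns. So there are $O(n^{a+b-1})$ of them. Those among them that contain the $a\times b$ rectangle correspond to the pairs of partitions with at most $a$ and at most $b$ parts and total size $n-ab$. For $n\geq ab$ the number of such pairs is at least
\[
\frac1{a!\,b!}\binom{n-ab+a+b-1}{a+b-1}.
\]
Hence $M_n(a/b)$ is of order $n^{a+b-1}$. It is $O(n^2)$ exactly when $a+b\leq3$.

For $\al=2$ the admissible partitions are $(n)$ and the near hooks $(\nu_1,\nu_2,1^c)$ with $\nu_2\geq1$. Their number is $1+\sum_{k=2}^n\lfloor k/2\rfloor=1+\lfloor n^2/4\rfloor$.

It remains to count the products in Theorem \ref{thm:main}. The exponents in $O^\la$ lie between $1$ and $n$, so \eqref{eq:main0} involves $n$ products. Let $r\geq1$ and $N=n-2r\geq0$. The first term of \eqref{eq:main} involves $N+1$ products. The second involves $\max(N-1,0)$ products, because $A^\la_r$ has degree at most $N-2$. The total is
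\[
n+\lfloor n^2/4\rfloor+\lfloor(n-2)^2/4\rfloor=2\lfloor n^2/4\rfloor+1 .
\]
This ends the proof. \qed

\end{document}
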